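\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lame}{\bm{\mathcal{L}}}
\newcommand{\eps}{\varepsilon}

\title[Elastic sources with corners or edges radiate]{A short proof that elastic sources with corners or edges radiate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bl{\aa}sten and Lin proved that a non-radiating force for the Navier
equation vanishes at the convex and non-convex corners and edges of its
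support. We give a short proof, which treats two and three dimensions
together and needs continuity of the force in place of H\"older
continuity. It tests the equation against one explicit homogeneous
solution whose pole approaches the corner from outside, and concludes by
dominated convergence. The accompanying theorems on shape determination
and on transmission eigenfunctions follow as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation and background}

At a fixed frequency a nonzero source may produce no far field at all. A
constant force on a ball can have this property \cite[Section~5]{BL}.
Corners prevent it. Ikehata \cite{Ikehata} used them to recover polygonal
acoustic sources by the enclosure method. Following the discovery that
corners of a potential always scatter \cite{BPS}, Bl{\aa}sten \cite{B}
showed that non-radiating acoustic sources vanish at corners and edges.
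Bl{\aa}sten and Lin \cite{BL} proved the elastic version, which is the
subject of this paper.

The proof in \cite{BL} tests the equation against the planar field
$e^{-s\sqrt z}(1,i)$. It justifies an integration by parts up to the
branch point, and then compares several integrals as $s\to\infty$ with the
help of estimates from \cite{B}. Edges are handled by a further dimension
reduction and Fourier inversion. Exponential solutions also underlie the
later elastic results \cite{DLS,DGT} and the recent acoustic results
\cite{RX}.

Two other methods are in use. Corner singularity analysis was applied to
the Helmholtz equation in \cite{EH,HL}. In that spirit Xiang \cite{X} gave
a brief argument for the planar Navier equation. It evaluates second
derivatives of the solution at the vertex, so it needs regularity up to
the corner beyond $H^2$. Free boundary methods were brought to elasticity
by Kow, Salo and Shahgholian \cite{KSS}. They cover anisotropic media with
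variable coefficients, and rest on optimal growth estimates and an
analysis of blow-up limits.

Our proof rests on the observation that, inside a corner, solutions of the
static Navier equation form an approximate identity at the vertex. No
boundary terms, dimension reduction or regularity theory in corner domains
are needed. For the main theorem we quote only Rellich's lemma,
analyticity of solutions of the Helmholtz equation, and the embedding of
$H^2$ into continuous functions.

The ingredients have predecessors. Testing against special solutions is
the strategy of \cite{Ikehata,B,BL}, and the field used in \cite{BL} is,
like ours, harmonic and divergence free. Moving a pole towards a boundary
point is the method of singular solutions of Isakov \cite{Isakov} and
Alessandrini \cite{A}. Integrals of second order spherical harmonics over
the cross-section of a cone, such as \eqref{eq:moment} below, occur in
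potential theory \cite{KM} and in the study of radiating cones \cite{BP}.
What we add is the choice of test field in Section~\ref{sec:singular} and
the resulting proof.

\subsection{The mathematical formulation of elastic waves}

Throughout, $n\in\{2,3\}$, $\omega>0$, $\mu>0$ and $n\lambda+2\mu>0$. The
dot product on $\C^n$ is bilinear. Put
\[
\Lame=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot{}.
\]
A bounded, compactly supported force $\bm f$ generates a displacement
$\bm u\in H^2_{loc}(\R^n;\C^n)$ with
\begin{equation}\label{eq:navier}
\Lame\bm u+\omega^2\bm u=\bm f\quad\text{in }\R^n.
\end{equation}
Let $\omega_p=\omega/\sqrt{\lambda+2\mu}$ and
$\omega_s=\omega/\sqrt\mu$. Off the support of $\bm f$, the fields
$\bm u_p=-\omega_p^{-2}\nabla\nabla\cdot\bm u$ and
$\bm u_s=\bm u-\bm u_p$ satisfy
\begin{equation}\label{eq:helmholtz}
(\Delta+\omega_p^2)\bm u_p=0,\qquad(\Delta+\omega_s^2)\bm u_s=0.
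\end{equation}
We call $\bm u$ \emph{outgoing} if both obey the Sommerfeld condition;
this is Kupradze's radiation condition. In that case
\begin{equation}\label{eq:farfield}
\bm u_j(x)=\frac{e^{i\omega_j|x|}}{4\pi|x|^{(n-1)/2}}\,
\bm u_j^\infty\Big(\frac{x}{|x|}\Big)+O\big(|x|^{-(n+1)/2}\big),
\qquad j\in\{p,s\},
\end{equation}
and the pair $(\bm u_p^\infty,\bm u_s^\infty)$ is the \emph{far-field
pattern} of $\bm u$.

For $0<\beta<\pi$ with $\beta\neq\pi/2$, define the wedge
\begin{equation}\label{eq:wedge}
W=\{x\in\R^n : x_1+ix_2=re^{i\theta},\ r>0,\ |\theta|<\beta\}.
\end{equation}
Its opening $2\beta$ is any angle in $(0,2\pi)$ other than $\pi$. We call
$x_c\in\partial\Omega$ a \emph{corner point} ($n=2$) or an \emph{edge
point} ($n=3$) of $\Omega$ if, after a rigid motion taking $x_c$ to $0$,
we have $\Omega\cap B=W\cap B$ for some such $W$ and some ball $B$ centred
at $0$. The point is \emph{connected to infinity} if it lies on the
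boundary of the unbounded component of $\R^n\setminus\overline\Omega$.
This holds whenever a path in $\R^n\setminus\overline\Omega$ leads from
$x_c$ to infinity.

The main theorem is \cite[Theorem~1.1]{BL}, with H\"older continuity
weakened to continuity at one point.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded domain, let
$\bm\varphi\in L^\infty(\R^n;\C^n)$, and let $\bm u\in H^2_{loc}$ be an
outgoing solution of \eqref{eq:navier} with
$\bm f=\chi_\Omega\bm\varphi$. Let $x_c$ be a corner or edge point of
$\Omega$ that is connected to infinity, and suppose that
$\bm\varphi|_{\overline\Omega}$ is continuous at $x_c$. If the far-field
pattern of $\bm u$ is zero, then $\bm\varphi(x_c)=0$.
\end{theorem}

\begin{remark*}
In \cite{BL} the coefficient of $\Delta$ is printed as $\lambda$, while
the wave numbers and the traction there belong to the standard operator
$\Lame$ above. This does not affect our proof of Theorem~\ref{thm:main}.
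Sections~\ref{sec:singular} and~\ref{sec:corner} hold verbatim for
$c_1\Delta+c_2\nabla\nabla\cdot{}$ with arbitrary constants $c_1,c_2$, and
far from the corner only \eqref{eq:helmholtz} and \eqref{eq:farfield} are
used.
\end{remark*}

The other two theorems of \cite{BL} follow from the same local argument,
again for continuous data. The first concerns the shape of the source.

\begin{theorem}\label{thm:shape}
Let $\Omega,\Omega'\subset\R^n$ be bounded convex polyhedral domains. Let
$\bm\varphi,\bm\varphi'$ be continuous, and nonzero at the vertices of
$\Omega$ and $\Omega'$ respectively. Suppose that the outgoing solutions
$\bm u,\bm u'$ generated by $\chi_\Omega\bm\varphi$ and
$\chi_{\Omega'}\bm\varphi'$ have equal far-field patterns. Then
$\Omega=\Omega'$, and $\bm\varphi=\bm\varphi'$ at all vertices and, if
$n=3$, on all edges.
\end{theorem}

For the second, write
$\bm T_\nu\bm u=\lambda(\nabla\cdot\bm u)\nu+\mu(\nabla\bm u+\nabla\bm u^T)\nu$
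for the traction on a boundary with outer unit normal $\nu$.

\begin{definition}
Let $\Omega$ be a bounded Lipschitz domain and $V\in L^\infty(\Omega)$. We
call $\bm v,\bm w\in L^2(\Omega;\C^n)$ \emph{interior transmission
eigenfunctions} if
\[
\Lame\bm v+\omega^2(1+V)\bm v=0,\qquad\Lame\bm w+\omega^2\bm w=0
\quad\text{in }\Omega,
\]
and $\bm v-\bm w$ belongs to $H^2(\Omega)$ and has zero trace and zero
traction on $\partial\Omega$.
\end{definition}

\begin{theorem}\label{thm:itp}
Let $\bm v,\bm w$ be interior transmission eigenfunctions. Let $x_c$ be a
corner point, an edge point or an endpoint of an edge of $\Omega$. Suppose
that $V$ and one of $\bm v,\bm w$ are continuous in a neighbourhood of
$x_c$ in $\overline\Omega$. Then both $\bm v$ and $\bm w$ are continuous
there, and $V(x_c)\neq0$ implies $\bm v(x_c)=\bm w(x_c)=0$.
\end{theorem}

Section~\ref{sec:singular} constructs the test field,
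Section~\ref{sec:corner} uses it to prove a local vanishing result, and
Section~\ref{sec:proofs} deduces the three theorems.

\section{Singular solutions of the Navier equation}\label{sec:singular}

Let $W$ be as in \eqref{eq:wedge}, let $e=(1,0)$ or $(1,0,0)$, and set
\[
h(x)=\frac{x_1^2-x_2^2}{|x|^{n+2}}.
\]
This function is homogeneous of degree $-n$. It is harmonic for $x\neq0$,
being the Kelvin transform of $x_1^2-x_2^2$. Since $-e\notin\overline W$,
the field $y\mapsto\nabla h(y+e)$ is continuous on $\overline W$. It is
$O(|y|^{-n-1})$ at infinity, and hence integrable over $W$.

\begin{lemma}\label{lem:moment}
The vector $\bm m=\int_W\nabla h(y+e)\,dy\in\R^n$ is not zero.
\end{lemma}

\begin{proof}
Let $\Sigma=W\cap\mathbb S^{n-1}$. For $\sigma\in\Sigma$ and $r>0$,
homogeneity gives
\[
r^{n-1}\partial_1h(r\sigma+e)=r^{-2}\partial_1h(\sigma+e/r)
=-\frac{d}{dr}\,h(\sigma+e/r).
\]
Now $h(\sigma+e/r)$ tends to $0$ as $r\to0$ and to $h(\sigma)$ as
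$r\to\infty$. Integrating in polar coordinates, we get
\begin{equation}\label{eq:moment}
-m_1=\int_\Sigma h\,dS=\kappa_n\int_{-\beta}^{\beta}\cos2\theta\,d\theta
=\kappa_n\sin2\beta\neq0,
\end{equation}
where $\kappa_2=1$ and $\kappa_3=\int_0^\pi\sin^3t\,dt=4/3$.
\end{proof}

\begin{lemma}\label{lem:field}
For $\bm a\in\C^n$, the field
\[
\bm v=(\bm a\cdot\bm m)\nabla h+(\bm m\cdot\nabla h)\,\bm a
-(\bm a\cdot\nabla h)\,\bm m
\]
is smooth and homogeneous of degree $-n-1$ in $\R^n\setminus\{0\}$, and
satisfies $\Lame\bm v=0$ there. Moreover $\bm v(\cdot+e)\in L^1(W)$ and
\[
\int_W\bm v(y+e)\,dy=|\bm m|^2\bm a.
\]
\end{lemma}

\begin{proof}
The components of $\bm v$ are linear combinations of first derivatives of
$h$. This gives smoothness, homogeneity, integrability and
$\Delta\bm v=0$. Also
\[
\nabla\cdot\bm v=(\bm a\cdot\bm m)\Delta h
+(\bm a\cdot\nabla)(\bm m\cdot\nabla)h
-(\bm m\cdot\nabla)(\bm a\cdot\nabla)h=0,
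\]
so $\Lame\bm v=0$. Integration replaces $\nabla h$ by $\bm m$ in the
formula for $\bm v$, after which the first and third terms cancel.
\end{proof}

\section{Corner scattering}\label{sec:corner}

\begin{proposition}\label{prop:local}
Let $B$ be a ball centred at $0$, and let $\bm\varphi$ be bounded and
measurable on $\overline W\cap B$ and continuous at $0$. Suppose that
$\bm u\in C(B;\C^n)$ vanishes in $B\setminus\overline W$ and that
\[
\Lame\bm u+\omega^2\bm u=\chi_W\bm\varphi\quad\text{in }B
\]
in the sense of distributions. Then $\bm\varphi(0)=0$.
\end{proposition}

\begin{proof}
By continuity $\bm u=0$ in $B\setminus W$, and in particular
$\bm u(0)=0$. So $\Lame\bm u=\chi_W\bm g$, where
$\bm g=\bm\varphi-\omega^2\bm u$ is continuous at $0$ and
$\bm g(0)=\bm\varphi(0)$. Take $\bm v$ from Lemma~\ref{lem:field} with
$\bm a=\overline{\bm\varphi(0)}$. Fix $\eta\in C_c^\infty(B)$ and $\rho>0$
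such that $\eta=1$ for $|x|\le2\rho$, and put
\[
\bm v_\eps(x)=\eps\,\bm v(x+\eps e),\qquad0<\eps<\rho.
\]
The pole $-\eps e$ lies outside $\overline W$, so $\eta\bm v_\eps$ agrees
near $\overline W$ with a test function in $C_c^\infty(B;\C^n)$. As
$\Lame$ is formally symmetric, the equation gives
\begin{equation}\label{eq:identity}
\int_{W\cap B}\eta\,\bm g\cdot\bm v_\eps\,dx
=\int_{W\cap B}\bm u\cdot\Lame(\eta\bm v_\eps)\,dx.
\end{equation}

The integrand on the right vanishes for $|x|<2\rho$, because
$\Lame\bm v_\eps=0$. For $|x|\ge2\rho$ we have $|x+\eps e|\ge\rho$, so
there $\bm v_\eps$ and its first two derivatives are uniformly $O(\eps)$.
Hence the right-hand side tends to $0$ as $\eps\to0$.

On the left, extend the bounded function $\eta\bm g$ by zero and
substitute $x=\eps y$. By homogeneity, dominated convergence and
Lemma~\ref{lem:field}, the left-hand side is
\[
\int_W(\eta\bm g)(\eps y)\cdot\bm v(y+e)\,dy\ \longrightarrow\
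\bm\varphi(0)\cdot\int_W\bm v(y+e)\,dy=|\bm m|^2\,|\bm\varphi(0)|^2.
\]
Since $\bm m\neq0$ by Lemma~\ref{lem:moment}, we conclude that
$\bm\varphi(0)=0$.
\end{proof}

\begin{remark}
We used only that $W$ is an open cone with $W=\operatorname{int}\overline W$,
$-e\notin\overline W$ and $\int_\Sigma h\,dS\neq0$. For the circular cone
in $\R^3$ with axis $e$ and half-angle $\beta\in(0,\pi)$, this integral is
$\pi\cos\beta\sin^2\beta$. Thus the proposition also holds for every
circular cone other than a half-space.
\end{remark}

\section{Proof of Theorems}\label{sec:proofs}

The operator $\Lame$ commutes with rigid motions acting on vector fields,
so Proposition~\ref{prop:local} applies at any corner or edge point. Since
$n\le3$, functions in $H^2_{loc}(\R^n)$ are continuous.

We also need Rellich's lemma \cite{CK}: if $k>0$, $(\Delta+k^2)w=0$ for
$|x|>R$, and $\int_{|x|=r}|w|^2\,dS\to0$ as $r\to\infty$, then $w=0$ for
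$|x|>R$. Suppose that $\bm f=0$ outside a compact set $S$ and that the
outgoing solution $\bm u$ has zero far-field pattern. By
\eqref{eq:farfield}, the lemma applies to each component of $\bm u_p$ and
$\bm u_s$. These are analytic off $S$ by \eqref{eq:helmholtz}, so
\begin{equation}\label{eq:rellich}
\bm u=0\quad\text{in the unbounded component of }\R^n\setminus S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose coordinates with $x_c=0$ and $\Omega\cap B=W\cap B$. The set
$B\setminus\overline W$ is connected and meets the unbounded component of
$\R^n\setminus\overline\Omega$, so it lies in that component. By
\eqref{eq:rellich}, $\bm u=0$ in $B\setminus\overline W$.
Proposition~\ref{prop:local} gives $\bm\varphi(x_c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $S=\overline\Omega\cup\overline{\Omega'}$. A point outside $S$ lies in
two open half-spaces, disjoint from $\overline\Omega$ and
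$\overline{\Omega'}$ respectively, and their intersection contains a ray
from that point. So $\R^n\setminus S$ has no bounded component, and
\eqref{eq:rellich} gives $\bm u-\bm u'=0$ outside $S$.

Suppose that $\Omega\neq\Omega'$. By convexity, and after exchanging the
two domains if necessary, some vertex $x_0$ of $\Omega$ lies outside
$\overline{\Omega'}$. Near $x_0$, the field $\bm u-\bm u'$ has source
$\chi_\Omega\bm\varphi$ and vanishes off $\overline\Omega$. By
Proposition~\ref{prop:local}, $\bm\varphi$ vanishes at $x_0$ if $n=2$, and
at all edge points near $x_0$ if $n=3$. In both cases
$\bm\varphi(x_0)=0$, contrary to the hypothesis.

Hence $\Omega=\Omega'$. Theorem~\ref{thm:main}, applied to the source
$\chi_\Omega(\bm\varphi-\bm\varphi')$, shows that
$\bm\varphi=\bm\varphi'$ at corner and edge points. For $n=3$ the equality
extends to the vertices by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:itp}]
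The field $\bm u=\bm v-\bm w$ lies in $H^2(\Omega)$, which embeds into
$C(\overline\Omega)$. This proves the claim about continuity. Since
$\bm u=0$ on $\partial\Omega$, its extension by zero is continuous on
$\R^n$. For $\bm\psi\in C_c^\infty(\R^n;\C^n)$, Betti's formula gives
\[
\int_\Omega(\Lame\bm u\cdot\bm\psi-\bm u\cdot\Lame\bm\psi)\,dx
=\int_{\partial\Omega}(\bm T_\nu\bm u\cdot\bm\psi
-\bm u\cdot\bm T_\nu\bm\psi)\,dS=0.
\]
The extension therefore solves
$\Lame\bm u+\omega^2\bm u=-\omega^2\chi_\Omega V\bm v$ in the sense of
distributions. By Proposition~\ref{prop:local}, $V\bm v$ vanishes at every
corner or edge point in a neighbourhood of $x_c$, and so at $x_c$ by
continuity. If $V(x_c)\neq0$, then $\bm v(x_c)=0$ and
$\bm w(x_c)=\bm v(x_c)-\bm u(x_c)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
G.~Alessandrini, Singular solutions of elliptic equations and the
determination of conductivity by boundary measurements,
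\emph{J. Differential Equations} 84 (1990), 252--272.

\bibitem{B}
E.~Bl{\aa}sten, Nonradiating sources and transmission eigenfunctions
vanish at corners and edges, \emph{SIAM J. Math. Anal.} 50 (2018),
6255--6270.

\bibitem{BL}
E.~Bl{\aa}sten and Y.-H.~Lin, Radiating and non-radiating sources in
elasticity, \emph{Inverse Problems} 35 (2019), 015005; arXiv:1807.07225.

\bibitem{BPS}
E.~Bl{\aa}sten, L.~P\"aiv\"arinta and J.~Sylvester, Corners always
scatter, \emph{Comm. Math. Phys.} 331 (2014), 725--753.

\bibitem{BP}
E.~Bl{\aa}sten and V.~Pohjola, Cones with convoluted geometry that always
scatter or radiate, arXiv:2110.06044.

\bibitem{CK}
D.~Colton and R.~Kress, \emph{Inverse Acoustic and Electromagnetic
Scattering Theory}, 4th ed., Springer, 2019.

\bibitem{DGT}
H.~Diao, Y.~Geng and R.~Tang, Non-radiating elastic sources in
inhomogeneous elastic media at corners with applications,
\emph{Inverse Problems} 41 (2025), 085013.

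\bibitem{DLS}
H.~Diao, H.~Liu and B.~Sun, On a local geometric property of the
generalized elastic transmission eigenfunctions and application,
arXiv:2102.09280.

\bibitem{EH}
J.~Elschner and G.~Hu, Acoustic scattering from corners, edges and
circular cones, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 653--690.

\bibitem{HL}
G.~Hu and J.~Li, Inverse source problems in an inhomogeneous medium with a
single far-field pattern, \emph{SIAM J. Math. Anal.} 52 (2020),
5213--5231.

\bibitem{Ikehata}
M.~Ikehata, Reconstruction of a source domain from the Cauchy data,
\emph{Inverse Problems} 15 (1999), 637--645.

\bibitem{Isakov}
V.~Isakov, On uniqueness of recovery of a discontinuous conductivity
coefficient, \emph{Comm. Pure Appl. Math.} 41 (1988), 865--877.

\bibitem{KM}
L.~Karp and A.~S.~Margulis, Newtonian potential theory for unbounded
sources and applications to free boundary problems, \emph{J. Anal. Math.}
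70 (1996), 1--63.

\bibitem{KSS}
P.-Z.~Kow, M.~Salo and H.~Shahgholian, On elastic scattering behavior of
corner domains, arXiv:2609.32148.

\bibitem{RX}
H.~Ruff and J.~Xiao, Split corners in scattering and inverse scattering,
arXiv:2607.09027.

\bibitem{X}
J.~Xiang, Uniqueness in determining a convex polygonal source of an
elastic body, arXiv:2506.02870.

\end{thebibliography}

\end{document}
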